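\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\B{\mathcal{B}}

\begin{document}
\begin{frontmatter}
\title{The complexity of the supercyclic subspace problem on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supercyclic subspace for an operator is an infinite dimensional closed subspace whose non-zero vectors are supercyclic. We prove that the Hilbert space operators having such a subspace form a complete $\Sigma^1_2$ set, even among operators that satisfy the Supercyclicity Criterion and whose spectrum is the unit circle. Hence, unlike hypercyclic subspaces, supercyclic subspaces cannot be characterized by a spectral condition, or by any Borel, analytic or coanalytic condition. In contrast, an operator on a complex Banach space has a cyclic subspace if and only if it is cyclic and its adjoint has no eigenvalues.
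\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $T$ be a (bounded, linear) operator on a separable infinite dimensional complex Banach space $X$. A vector $x$ is {\it hypercyclic} for $T$ when $\{T^nx:n\geq0\}$ is dense in $X$, {\it supercyclic} when $\{\lambda T^nx:\lambda\in\C,\ n\geq0\}$ is dense, and {\it cyclic} when $\{p(T)x:p\in\C[z]\}$ is dense. The same adjectives apply to $T$ if such a vector exists. A {\it hypercyclic (supercyclic, cyclic) subspace} is an infinite dimensional closed subspace in which every vector other than $0$ has the corresponding property.

Hypercyclic subspaces in Banach spaces are completely understood. Following work of Montes-Rodr\'{\i}guez \cite{montes} and of Le\'on-Saavedra and Montes-Rodr\'{\i}guez \cite{leonmontes}, it was shown by Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'{\i}guez \cite{glm} that an operator satisfying the Hypercyclicity Criterion has one exactly when its essential spectrum $\sigma_e(T)$ meets the closed unit disk. Barbosa \cite{barbosa} has recently extended this to all hypercyclic operators.

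Much less is known in the supercyclic case. Montes-Rodr\'{\i}guez and Salas \cite{ms} proved that $T$ has a supercyclic subspace if it satisfies the Supercyclicity Criterion along a sequence $(\lambda_kT^{n_k})$ which tends pointwise to zero on an infinite dimensional closed subspace. Under that criterion, $0\in\sigma_e(T)$ is a sufficient condition (see \cite{glm,ms}). They also studied weighted shifts, and found supercyclic ones with no supercyclic subspace. On the space of entire functions, Gonz\'alez, Le\'on-Saavedra and Romero de la Rosa \cite{glr} settled the problem for the extended eigenoperators of differentiation. These results lead to the general problem:

\begin{quote}
{\bf Question 1.} Is there a spectral condition, or some other criterion, that characterizes the operators having a supercyclic subspace? Is there one at least on Hilbert space, under the Supercyclicity Criterion?
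\end{quote}

The answer is negative, and descriptive set theory allows us to say so precisely. Let $\B$ be the set of operators on $\ell^2$ of norm at most $21$, which is a Polish space in the strong operator topology. (The radius is only a convenience, since non-zero multiples of $T$ have the same supercyclic vectors.) Let $SC_\infty$ consist of those $T\in\B$ that have a supercyclic subspace. The usual spectral conditions define Borel subsets of $\B$. Criteria like that of \cite{ms}, which require the existence of sequences with a Borel property, define analytic sets. The definition of $SC_\infty$ has the form ``there is a subspace such that, for all of its vectors, \dots'', which places it one level higher, in the class $\Sigma^1_2$. We prove that this cannot be improved.
\medskip

{\bf Main result 1.} {\it The set $SC_\infty$ is $\Sigma^1_2$-complete. More precisely, it is $\Sigma^1_2$, and for every $\Sigma^1_2$ set $Z\subset\N^\N$ there is a continuous map $c\mapsto T_c$ from $\N^\N$ into $\B$ such that:
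\begin{enumerate}
\item Each $T_c$ satisfies the Supercyclicity Criterion, and $\sigma(T_c)=\sigma_e(T_c)$ is the unit circle $\T$.
\item $T_c$ has a supercyclic subspace if and only if $c\in Z$.
\end{enumerate}}

Thus no countable Boolean combination of analytic conditions characterizes the operators with a supercyclic subspace (Corollary \ref{nocriterion}). One may wonder whether this is the effect of weakening hypercyclicity, in which case cyclicity should be at least as hard.

\begin{quote}
{\bf Question 2.} Which operators have a cyclic subspace?
\end{quote}

Here the answer is simple. Its proof also removes the Supercyclicity Criterion from the spectral sufficient condition quoted above. Recall that $T$ is {\it diskcyclic} if $\{\lambda T^nx:|\lambda|\leq1,\ n\geq0\}$ is dense for some $x$.
\medskip

{\bf Main result 2.} {\it Let $T$ be an operator on $X$ and $r=\min\{|\zeta|:\zeta\in\sigma_e(T)\}$.
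\begin{enumerate}
\item $T$ has a cyclic subspace if and only if $T$ is cyclic and $\sigma_p(T^*)=\emptyset$.
\item If $T$ is supercyclic, $\sigma_p(T^*)=\emptyset$, and either $r=0$ or $T/r$ is diskcyclic, then $T$ has a supercyclic subspace.
\end{enumerate}}

Table \ref{table} compares the three problems. The two $G_\delta$ entries are justified in Remark \ref{gdelta}.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Subspace & Characterization & Complexity in $\B$\\
\hline
hypercyclic & $T$ hypercyclic and $r\leq1$; \cite{glm,barbosa} & $G_\delta$\\
\hline
supercyclic & no $\Pi^1_2$ condition; Cor. \ref{nocriterion} & $\Sigma^1_2$-complete\\
\hline
cyclic & $T$ cyclic and $\sigma_p(T^*)=\emptyset$; Section \ref{seccyclic} & $G_\delta$\\
\hline
\end{tabular}
\caption{The three subspace problems}\label{table}
\end{table}

We borrow several ideas. The contraction in Section \ref{seccontraction} is inspired by the non-weakly mixing operators of De la Rosa and Read \cite{dlr} and of Bayart and Matheron \cite{bm}, in which prescribed powers imitate prescribed polynomials and a linear functional provides the obstruction. Non-supercyclic vectors are obtained by a gliding hump, as in \cite{leonmuller,ms}, and detected by the angle criterion \cite{ms,angle}. Main result 2 is an adaptation of Barbosa's compactness argument \cite{barbosa}.

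The complexity of the classes of mixing and chaotic operators, which are Borel, was computed by Grivaux, Matheron and Menet \cite{gmm}. The complete set that we reduce to $SC_\infty$ was used by Kurka \cite{kurka} in Banach space theory, and domination of sequences is also the source of $\Sigma^1_2$-completeness in the work of Todor\v{c}evi\'c and Vidny\'anszky \cite{tv}.

Section \ref{secprelim} collects the tools we need. In Section \ref{seccontraction} we construct a contraction $T_0$, and in Section \ref{sectree} we add to it a direct sum of weighted shifts that encodes a tree. Section \ref{secsuper} decides when the resulting operator has a supercyclic subspace, which gives Main result 1. Main result 2 is proved in Section \ref{seccyclic}.

\section{Some preliminary results}\label{secprelim}

We write $\N=\{1,2,\dots\}$ and $t^+=\max\{t,0\}$. An operator $T$ satisfies the {\it Supercyclicity Criterion} if there are an increasing sequence $(n_k)$, non-zero scalars $\lambda_k$, dense sets $X_0,Y_0$ and maps $R_k:Y_0\to X$ such that
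$$\lambda_kT^{n_k}x\to0,\qquad R_ky\to0,\qquad \lambda_kT^{n_k}R_ky\to y\qquad(x\in X_0,\ y\in Y_0).$$
Such an operator is supercyclic. In the opposite direction we use the angle criterion.

\begin{lemma}\label{anglelemma}
Let $0\neq\phi\in X^*$. If $|\phi(T^nv)|\leq\frac12\|\phi\|\,\|T^nv\|$ for all large $n$, then $v$ is not supercyclic.
\end{lemma}
\begin{proof}
The non-empty open set $\{x:|\phi(x)|>\frac12\|\phi\|\,\|x\|\}$ meets only finitely many of the lines $\C T^nv$, and each line is nowhere dense.
\end{proof}

Our reference for descriptive set theory is \cite{kechris}. A subset of a Polish space is $\Sigma^1_2$ if it is the projection of a coanalytic set, and $\Pi^1_2$ if its complement is $\Sigma^1_2$. A $\Sigma^1_2$ set is {\it complete} if every $\Sigma^1_2$ subset of $\N^\N$ is its preimage under a continuous map. There are $\Sigma^1_2$ subsets of $\N^\N$ which are not $\Pi^1_2$.

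\begin{lemma}\label{upper}
The set $SC_\infty$ is $\Sigma^1_2$.
\end{lemma}
\begin{proof}
The maps $(T,x)\mapsto T^nx$ are continuous on $\B\times\ell^2$, so the pairs $(T,x)$ with $x$ supercyclic for $T$ form a $G_\delta$ set. The isometries form a closed subset of $\B$. Finally, $T\in SC_\infty$ if and only if there is an isometry $J$ such that $Ja$ is supercyclic for $T$ for all $a\neq0$.
\end{proof}

Let $\Omega$ be the set of finite binary words. We write $|u|$ for the length of a word, $\alpha\preceq u$ if $u$ extends $\alpha$, and $[\alpha]$ for the set of $\theta\in2^\N$ that extend $\alpha$. The first $l$ terms of a sequence $\theta$ are denoted by $\theta|l$.

A {\it pair} is an element $(\alpha,s)$ of $\{0,1\}^l\times\N^l$ for some $l\geq1$. A {\it tree} is a set $\tau$ of pairs which is closed under taking initial segments. Trees carry the product topology. A {\it branch of $\tau$ over} $\theta\in2^\N$ is a sequence $g\in\N^\N$ with $(\theta|l,g|l)\in\tau$ for all $l$. Put
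$$\Gamma=\{\tau:\text{there is }\theta\in2^\N\text{ over which $\tau$ has no branch}\}.$$
The next fact is standard (see \cite[Section 4]{kurka}).

\begin{lemma}\label{complete}
For every $\Sigma^1_2$ set $Z\subset\N^\N$ there is a continuous map $c\mapsto\tau_c$ such that $c\in Z$ if and only if $\tau_c\in\Gamma$.
\end{lemma}
\begin{proof}
Since $\N^\N$ embeds in $2^\N$ as a $G_\delta$ set, $Z$ is the projection of a coanalytic subset of $\N^\N\times2^\N$. The complement of that subset is the projection of a closed set $F\subset\N^\N\times2^\N\times\N^\N$. Let $\tau_c$ consist of the pairs $(\alpha,s)$, of any length $l$, such that some point of $F$ extends $(c|l,\alpha,s)$.
\end{proof}

We call a pair $(\alpha,s)$ {\it blocking} for $\tau$ if there is no $(\alpha,s')\in\tau$ with $s'\leq s$ coordinatewise. This depends on the membership in $\tau$ of finitely many pairs.

\begin{lemma}\label{blocking}
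\begin{enumerate}
\item If $\tau$ has no branch over $\theta$, then for every $f\in\N^\N$ there is $l$ such that $(\theta|l,f|l)$ is blocking.
\item Let $\tau\notin\Gamma$ and let $\nu$ be a Borel measure on $2^\N$ of total mass $\kappa\in(0,\infty)$. Then there is $f\in\N^\N$ such that, for each blocking pair $(\alpha,s)$, either $\nu([\alpha])<\kappa/2$ or $s(j)<f(j)$ for some $j\leq|\alpha|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The finite sequences $s'\leq f|l$ with $(\theta|l,s')\in\tau$, $l\geq1$, form a finitely branching tree without infinite branches. By K\"onig's lemma their lengths are bounded.

(2) Given $f(1),\dots,f(l)$, let $C_l$ be the set of those $\theta$ over which $\tau$ has a branch $g$ with $g|l\leq f|l$. This set is analytic, hence $\nu$-measurable. We have $C_0=2^\N$, and $C_l$ increases to $C_{l-1}$ as $f(l)\to\infty$. So we can choose $f$ inductively with $\nu(C_l)>\kappa/2$ for all $l$. If $(\alpha,s)$ is blocking, has length $l$ and $s\geq f|l$, then $[\alpha]\cap C_l=\emptyset$, and therefore $\nu([\alpha])<\kappa/2$.
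\end{proof}

\section{A contraction with prescribed returns}\label{seccontraction}

We first fix some parameters, none of which depends on a tree. An {\it instruction} is a tuple $(A,y,j,q,\alpha,s)$, where $A$ is a polynomial with coefficients in $\mathbb{Q}+i\mathbb{Q}$, $y:\Omega\times\Z\to\mathbb{Q}+i\mathbb{Q}$ is finitely supported, $j,q\in\N$, and $(\alpha,s)$ is a pair. We denote by $\|\cdot\|_1$ the norm of the Wiener algebra $\ell^1(\Z)$, whose elements are written as series $g=\sum_t\widehat g(t)z^t$, and by $\|\cdot\|_2$ the unweighted $\ell^2$ norm.

List the instructions as $(A_k,y_k,j_k,q_k,\alpha_k,s_k)$, $k\geq1$, so that each occurs infinitely often. By inserting repetitions of an instruction with $y=0$ and $|\alpha|=1$, we may assume that
$$|\alpha_k|\leq k\quad\text{and}\quad \operatorname{supp}y_k\subset\{(u,t):|u|\leq k,\ |t|\leq k\}.$$
Let $K(A,y,q)$ be the least integer which is at least $q+\|A\|_1+\|y\|_2$, and put $K_k=K(A_k,y_k,q_k)$. It will be essential that $K_k$ does not depend on $(\alpha_k,s_k)$. Set $K_0=\lambda_0=N_0=1$ and
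\begin{equation}\label{growth}
\lambda_k=100^kK_k^3\lambda_{k-1}^2,\qquad N_k=100^k\lambda_k^2N_{k-1}.
\end{equation}

In the next result, (b) says that $\lambda_kT_0^{N_k}$ imitates $A_k(T_0)$. Property (c) says that scalars much smaller than $\lambda_k/K_k$ are useless at time $N_k$.

\begin{proposition}\label{contraction}
There are a separable Hilbert space $H_0$, an invertible contraction $T_0$ on $H_0$, a vector $x_0$ and a non-zero bounded functional $\phi$ such that:
\begin{itemize}
\item[(a)] $\|T_0^{-m}\|\leq1+m$ for $m\geq0$, and $I-T_0^*T_0$ is compact.
\item[(b)] $\varepsilon_k:=\|\lambda_kT_0^{N_k}x_0-A_k(T_0)x_0\|\to0$.
\item[(c)] $\|\phi\circ T_0^{N_k}\|\leq2K_k/\lambda_k$ for $k\geq1$.
\item[(d)] $\|\lambda_k^{-1}T_0^{-N_k}x_0\|\leq4/K_k+o(1)$.
\item[(e)] $g(T_0)x_0$ is cyclic for every function $g\not\equiv0$ holomorphic on $|z|<2$.
\end{itemize}
\end{proposition}
\begin{proof}
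Put $P_0=1$ and, for $k\geq1$,
$$Q_k=\lambda_k^{-1}z^{-N_k}A_k,\qquad P_k=\lambda_kz^{N_k}-A_k=\lambda_kz^{N_k}(1-Q_k).$$
By (\ref{growth}) we have
$$\|P_k\|_1\leq2\lambda_k,\qquad \|Q_k\|_1\leq100^{-k}\lambda_{k-1}^{-2},\qquad \|Q_k\|_1^3\leq100^{-k}\lambda_k^{-2}.$$
For $k\geq0$ consider the Riesz-type products
$$\mu_k=\prod_{1\leq j\leq k}(1+Q_j+Q_j^2),\qquad\mu^{(k)}=\prod_{j>k}(1+Q_j+Q_j^2),\qquad\mu=\mu^{(0)}.$$
They converge in $\ell^1(\Z)$, have norm at most $2$, and $\|\mu^{(k)}-1\|_1\leq100^{-k}\lambda_k^{-2}/20$. In particular $\mu$ is invertible and $\widehat\mu(0)\neq0$. For $k\geq1$ we get
\begin{equation}\label{telescope}
P_k\mu=\lambda_kz^{N_k}\mu_{k-1}(1-Q_k^3)\mu^{(k)}=\lambda_kz^{N_k}\mu_{k-1}+R_k,\qquad\|R_k\|_1\leq\frac{4}{100^{k}\lambda_k}.
\end{equation}

For $i\geq0$ and $g\in\ell^1(\Z)$ define
$$\omega_i(t)=\frac{i+1}{i+1+t^+},\qquad|g|_i^2=\sum_t|\widehat g(t)|^2\omega_i(t)^2.$$
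Clearly
\begin{equation}\label{weights}
|\widehat g(0)|\leq|g|_i\leq\|g\|_1,\qquad|zg|_i\leq|g|_i,\qquad|z^{-m}g|_i\leq(1+m)|g|_i.
\end{equation}
We claim that if $k\geq1$, $0\leq i\leq k$, and $g$ is a Laurent polynomial with no exponent below $-N_k/4$, then
\begin{equation}\label{key}
|gP_k\mu|_i\leq4^{-k}\|g\|_1/\lambda_k.
\end{equation}
Indeed, the exponents of $\mu_{k-1}$ are at least $-2\sum_{1\leq j<k}N_j\geq-N_k/4$. So $gz^{N_k}\mu_{k-1}$ is supported in $t\geq N_k/2$, where $\omega_i(t)\leq2(k+1)/N_k$. By (\ref{growth}) and (\ref{telescope}), the left side of (\ref{key}) is at most $4(k+2)100^{-k}\|g\|_1/\lambda_k$, and the claim follows.

For a Laurent polynomial $f$ put
$$\|f\|^2=\sum_{k\geq0}K_k^{-2}|P_kf\mu|_k^2.$$
This is finite for $f=1$ by (\ref{key}), hence for all $f$ by (\ref{weights}), and it defines a Hilbertian norm. Let $H_0$ be the completion, $T_0$ multiplication by $z$, $x_0=1$, and $\phi(f)=\widehat{f\mu}(0)$. Then $\phi(x_0)\neq0$ and $\|\phi\|\leq1$.

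(a) The bounds for $T_0$ and $T_0^{-m}$ follow from (\ref{weights}). The map $f\mapsto(K_k^{-1}P_kf\mu)_k$ identifies $T_0$ with the restriction to an invariant subspace of a direct sum $V$ of bilateral shifts with weights $\omega_k(t+1)/\omega_k(t)$. These weights equal $1$ for $t<0$ and $1-1/(k+t+2)$ for $t\geq0$. Thus $I-V^*V$ is compact, and so is its compression $I-T_0^*T_0$.

(b) We have $\varepsilon_l=\|P_l\|\leq\sum_k|P_kP_l\mu|_k$. To each term apply (\ref{key}) with the larger of the indices $k,l$, taking the other factor as $g$. This gives
$$\varepsilon_l\leq2(l+1)4^{-l}+2\sum_{k>l}4^{-k}\to0.$$

(c) By (\ref{weights}), $|\phi(P_kf)|\leq|P_kf\mu|_k\leq K_k\|f\|$. Also $|\phi(A_kf)|\leq\|A_k\|_1\|f\|\leq K_k\|f\|$. Adding, $|\phi(\lambda_kz^{N_k}f)|\leq2K_k\|f\|$.

(d) In the norm of $z^{-N_l}$, use $|P_kz^{-N_l}\mu|_k\leq4\lambda_k$ for $k\leq l$, and (\ref{key}) for $k>l$. We obtain $\|z^{-N_l}\|\leq4\lambda_l/K_l+4l\lambda_{l-1}+1$, which gives (d).

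(e) Let $k\to\infty$ through indices with $A_k=1$. By (b), $\lambda_kz^{N_k-m}\to z^{-m}$ for each $m$, so $x_0$ is cyclic. Suppose that $\psi\circ T_0=\zeta\psi$ for a bounded functional $\psi\neq0$. Then $\psi(x_0)\neq0$, and (b) gives $\lambda_k\zeta^{N_k}\to1$ along those indices. This is impossible, because $\lambda_k\to\infty$ and $\lambda_k\leq N_k$. Hence $p(T_0)$ has dense range for each polynomial $p\neq0$.

Now write $g=pg_1$, where $g_1$ has no zeros in the closed unit disk. Then $g_1(T_0)$ is invertible, so $g(T_0)$ has dense range. Since it commutes with $T_0$, it maps $x_0$ to a cyclic vector.
\end{proof}

\section{The operator associated with a tree}\label{sectree}

Fix a tree $\tau$. We attach a bilateral shift to each word $u\in\Omega$. The orbit of its central vector will keep norm $1$ except near certain times $N_k$, when the norm drops to $w_k(u)/\lambda_k$, where
\begin{equation}\label{w}
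w_k(u)=\max\Big(\{1/q_k\}\cup\{4^lK_k:\ l\leq|\alpha_k|,\ s_k(l)<|u|\}\Big).
\end{equation}
Thus the instruction $k$ is suitable for a vector when, for each $l\leq|\alpha_k|$, the part of the vector on words longer than $s_k(l)$ is small enough.

We say that $k$ is {\it active at $u$} if either $|u|\leq k$, or $(\alpha_k,s_k)$ is blocking for $\tau$ and $\alpha_k\preceq u$. For $k\geq1$ and $m\in\Z$ put
$$I_k=[N_k/2,N_{k+1}/2)\cap\Z,$$
$$G_{k,u}(m)=\big(1+\min\{m^+,|u|\}\big)^2\exp\Big(\tfrac1k\operatorname{dist}(m,[0,2N_{k-1}])\Big),$$
and define
\begin{equation}\label{beta}
\beta_u(t)=\begin{cases}\min\{1,\ \lambda_k^{-1}w_k(u)G_{k,u}(N_k-t)\}&\text{if $t\in I_k$ and $k$ is active at $u$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
In particular, $\beta_u(t)=1$ for $t\leq0$. For $p\in\N$ we write
$$Z_p=[-p,p]\cup\bigcup_{k\geq1}[N_k-p,N_k].$$

\begin{lemma}\label{slopes}
We have $|\log\beta_u(t+1)-\log\beta_u(t)|\leq3$ for all $u$ and $t$. For each $\varepsilon>0$ there is $p$ such that this quantity is at most $\varepsilon$ for all $u$ and all $t\notin Z_p$.
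\end{lemma}
\begin{proof}
If $|m|\geq N_k/4$, then $G_{k,u}(m)\geq N_k/(5k)\geq q_k\lambda_k$. Hence $\beta_u=1$ near both ends of $I_k$. For $t\in I_k$ and $m=N_k-t$, the increment is therefore at most $1/k+2/m$ if $m\geq1$, and at most $1/k$ if $m\leq0$. For $t<N_1/2$ it vanishes. Both assertions follow.
\end{proof}

Let $H_\tau$ be the Hilbert space of functions $\xi:\Omega\times\Z\to\C$ such that
$$\|\xi\|^2=\sum_{u,t}|\xi(u,t)|^2\beta_u(t)^2<\infty.$$
Note that $\|\xi\|\leq\|\xi\|_2$. Let $\delta_{u,t}$ be the indicator function of $(u,t)$, and let $W\delta_{u,t}=\delta_{u,t+1}$. By Lemma \ref{slopes}, $W$ is an invertible operator with $\|W\|\leq e^3<21$. We define
$$T_\tau=T_0\oplus W\quad\text{on }H_0\oplus H_\tau,\qquad S_k=\lambda_kT_\tau^{N_k}.$$
We also write $S_k$ for its restriction to either summand. The orthonormal basis $\delta_{u,t}/\beta_u(t)$ identifies $H_0\oplus H_\tau$ with the fixed space $H_0\oplus\ell^2(\Omega\times\Z)\cong\ell^2$, so $T_\tau\in\B$.

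\begin{proposition}\label{basic}
The map $\tau\mapsto T_\tau$ is continuous. Each $T_\tau$ satisfies the Supercyclicity Criterion, and $\sigma(T_\tau)=\sigma_e(T_\tau)=\T$.
\end{proposition}
\begin{proof}
The weights $\beta_u(t+1)/\beta_u(t)$ are uniformly bounded, and each is a locally constant function of $\tau$. This proves continuity.

For fixed $p$, the number of integers of $Z_p$ in an interval of length $n$ is $O(\log n)$, uniformly in the interval. By Lemma \ref{slopes}, $W$ and $W^{-1}$ have spectral radius at most $1$. The spectrum of a direct sum of weighted shifts is rotation invariant, so $\sigma(W)=\T$. By Proposition \ref{contraction}(a), $\sigma(T_0)\subset\T$. Hence $\sigma(T_\tau)=\T$, and all its points, being non-isolated boundary points, lie in $\sigma_e(T_\tau)$.

Choose $k_1<k_2<\cdots$ so that the instruction $k_n$ has $A=0$, $q=n$ and $s=(n)$. By Proposition \ref{contraction}(b) and (d), both $S_{k_n}$ and $S_{k_n}^{-1}$ tend to zero at each vector $T_0^ix_0$. For fixed $(u,t)$ and large $n$, the index $k_n$ is active at $u$ and $w_{k_n}(u)=1/n$. Therefore
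$$\|S_{k_n}\delta_{u,t}\|\leq n^{-1}(1+|t|)^2e^{|t|},\qquad\|S_{k_n}^{-1}\delta_{u,t}\|\leq1/\lambda_{k_n}.$$
The vectors $T_0^ix_0$ and $\delta_{u,t}$ span a dense subspace, so the criterion holds with the maps $S_{k_n}^{-1}$.
\end{proof}

\section{Supercyclic subspaces}\label{secsuper}

We now show that $T_\tau\in SC_\infty$ if and only if $\tau\in\Gamma$, treating the two implications separately. Vectors of $H_0\oplus H_\tau$ are written $v=(v_0,v_1)$.

\begin{theorem}\label{exists}
If $\tau\in\Gamma$, then $T_\tau$ has a supercyclic subspace.
\end{theorem}
\begin{proof}
Choose $\theta$ over which $\tau$ has no branch. To each $a\in\ell^2(\N)$ we associate the vector $v=(v_0,v_1)$ given by
\begin{equation}\label{subspace}
v_0=\sum_{i\geq1}a_i2^{-i}T_0^ix_0,\qquad v_1=\sum_{i\geq1}a_i\delta_{\theta|i,0}+\sum_{k\geq1}a_{j_k}\lambda_k^{-1}W^{-N_k}y_k.
\end{equation}
The $k$-th term of the last sum is supported where $|u|\leq k$ and $|t+N_k|\leq k$. These sets are pairwise disjoint and lie in $t<0$. Moreover,
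\begin{equation}\label{small}
\|y_k\|_2/\lambda_k\leq100^{-k}\lambda_{k-1}^{-2}.
\end{equation}
Hence $a\mapsto v$ is a bounded linear map with $\|v\|\geq\|a\|_2$, and its range is closed and infinite dimensional. We will prove that $\{S_kv:k\geq1\}$ is dense whenever $\|a\|_2=1$.

Fix $j$ with $a_j\neq0$. By Proposition \ref{contraction}(e), $v_0$ is cyclic for $T_0$. So the vectors $(A(T_0)v_0,a_jy)$, with $A$ and $y$ as in the definition of an instruction, are dense. Fix $A$, $y$ and $q\in\N$, and put $K=K(A,y,q)$. Define $\rho\geq0$ on $\Omega$ by
$$\rho(u)^2=\sum_{t\leq0}|v_1(u,t)|^2\big(1+\min\{|t|,|u|\}\big)^4.$$
By (\ref{small}), $\|\rho\|_2^2\leq1+\sum_k(1+k)^4100^{-2k}\leq4$. Choose $f\in\N^\N$ such that
\begin{equation}\label{tails}
\Big(\sum_{|u|>f(i)}\rho(u)^2\Big)^{1/2}\leq\frac{8^{-i}}{qK}\qquad(i\geq1).
\end{equation}
By Lemma \ref{blocking}(1), $(\theta|l,f|l)$ is blocking for some $l$. Let $k$ be any of the infinitely many indices whose instruction is $(A,y,j,q,\theta|l,f|l)$. Then $K_k=K$.

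Since $T_0$ is a contraction, $\|S_kv_0-A(T_0)v_0\|\leq\varepsilon_k$. For the second component write
$$v_1=v'+a_j\lambda_k^{-1}W^{-N_k}y+v'',$$
where $v''$ collects the terms of index greater than $k$ in the last sum of (\ref{subspace}). The operator $S_k$ maps the middle term to $a_jy$, and (\ref{small}) gives $\|S_kv''\|\leq\lambda_k\|v''\|_2\leq100^{-k}$.

The function $v'$ is the restriction of $v_1$ to $-2N_{k-1}\leq t\leq0$. If $(u,t)$ is in its support, then either $|u|\leq k$, or $u=\theta|i$ with $i>k\geq l$. In both cases $k$ is active at $u$, and (\ref{beta}) yields
$$\lambda_k\beta_u(N_k+t)\leq w_k(u)\big(1+\min\{|t|,|u|\}\big)^2.$$
Using (\ref{w}) and (\ref{tails}), we obtain
$$\|S_kv'\|\leq\|w_k\rho\|_2\leq\frac{\|\rho\|_2}{q}+\sum_{i\leq l}4^iK\,\frac{8^{-i}}{qK}\leq\frac3q.$$
Thus $\|S_kv-(A(T_0)v_0,a_jy)\|\leq3/q+\varepsilon_k+100^{-k}$. Since $q$ and then $k$ can be taken arbitrarily large, $v$ is supercyclic.
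\end{proof}

For the converse we have to deal with an arbitrary subspace. The next lemma reduces this to two situations.

\begin{lemma}\label{dichotomy}
Every orthonormal sequence in $H_0\oplus H_\tau$ has a subsequence $x_i=(h_i,\xi_i)$ with one of the following properties:
\begin{itemize}
\item[(I)] There is $c>0$ such that $\liminf_i\|T_\tau^nx_i\|>c$ for every $n\geq0$.
\item[(II)] $h_i\to0$, and $\sum_u|\xi_i(u,t_0)|^2\to\kappa$ for some $t_0\in\Z$ and $\kappa\in(0,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
The sequence $(h_i)$ is weakly null and $I-T_0^{*n}T_0^n$ is compact, so $\|T_0^nh_i\|-\|h_i\|\to0$ for each $n$. If $h_i\not\to0$, a subsequence satisfies (I). Assume from now on that $h_i\to0$, so that $\|\xi_i\|\to1$.

By the {\it mass} of $\xi$ on $Z\subset\Z$ we mean $\sum_u\sum_{t\in Z}|\xi(u,t)|^2\beta_u(t)^2$. If the mass of $\xi_i$ on some point $t_0$ does not tend to $0$, then a subsequence satisfies (II), because $e^{-3|t_0|}\leq\beta_u(t_0)\leq1$. So we also assume that the mass on every finite set tends to $0$. Recall that
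$$\|W^n\xi\|^2=\sum_{u,t}|\xi(u,t)|^2\beta_u(t+n)^2.$$

Suppose that, for some $p$, the mass on $Z_p$ stays above some $c'>0$ along a subsequence. Fix $n$. If $k$ is large and $t\in[N_k-p,N_k]$, then $t$ and $t+n$ belong to $I_k$ and $G_{k,u}(N_k-t)\leq(1+p)^2$. Since $G_{k,u}\geq1$, we get $\beta_u(t+n)\geq(1+p)^{-2}\beta_u(t)$. Hence $\liminf_i\|W^n\xi_i\|\geq(1+p)^{-2}\sqrt{c'}$, and (I) holds.

Otherwise the mass on each $Z_p$ tends to $0$. Given $n$ and $\varepsilon$, take $p$ as in Lemma \ref{slopes}. For $t\notin Z_{p+n}$ we have $\beta_u(t+n)\geq e^{-n\varepsilon}\beta_u(t)$. As $\varepsilon$ is arbitrary, $\liminf_i\|W^n\xi_i\|\geq1$, and again (I) holds.
\end{proof}

\begin{theorem}\label{notexists}
If $\tau\notin\Gamma$, then every infinite dimensional closed subspace $M$ contains a non-zero vector which is not supercyclic for $T_\tau$.
\end{theorem}
\begin{proof}
Write $T=T_\tau$ and $d_n=\|\phi\circ T_0^n\|$. The sequence $(d_n)$ is non-increasing. Let $k\geq2$, $n\in I_k$ and $m=(N_k-n)^+$. Proposition \ref{contraction}(c), applied at $N_{k-1}$ and at $N_k$ together with (a), gives
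\begin{equation}\label{dn}
d_n\leq\min\{4^{-k},\ 2(1+m)K_k/\lambda_k\}.
\end{equation}
By Lemma \ref{anglelemma}, applied to $v\mapsto\phi(v_0)$, it suffices to find a non-zero $v\in M$ such that
\begin{equation}\label{goal}
d_n\|v_0\|\leq\tfrac12\|\phi\|\,\|T^nv\|\quad\text{for all large }n.
\end{equation}
Take an orthonormal sequence $x_i=(h_i,\xi_i)$ in $M$ as in Lemma \ref{dichotomy}. In both cases our vector will be $v=\sum_{l\geq1}2^{-l}x_{i_l}$ for suitable $i_1<i_2<\cdots$.
\medskip

{\it Case (I).} Since $(x_i)$ is weakly null, we can choose the indices so that, for $n\leq N_{k+1}$ and $l<k$,
$$\|T^nx_{i_k}\|\geq c,\qquad|\langle T^nx_{i_k},T^nx_{i_l}\rangle|\leq c^22^{-k-1}.$$
For $n\in I_k$ the second bound then holds for every $l\neq k$. Therefore
$$|\langle T^nv,T^nx_{i_k}\rangle|\geq2^{-k}\|T^nx_{i_k}\|^2-c^22^{-k-1}\geq2^{-k-1}\|T^nx_{i_k}\|^2.$$
So $\|T^nv\|\geq c\,2^{-k-1}$, and (\ref{goal}) follows from (\ref{dn}).
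\medskip

{\it Case (II).} Put $\eta_i=\xi_i(\cdot,t_0)\in\ell^2(\Omega)$, and write $\|\eta\|_E$ for the $\ell^2$ norm of the restriction of $\eta$ to $E\subset\Omega$. The sequence $(\eta_i)$ tends to zero coordinatewise. After passing to a subsequence, the limits
$$\nu([\alpha])=\lim_i\sum_{u\succeq\alpha}|\eta_i(u)|^2\qquad(\alpha\in\Omega)$$
exist. They satisfy $\nu([\alpha])=\nu([\alpha0])+\nu([\alpha1])$, so they define a Borel measure on $2^\N$ of total mass $\kappa$. Let $f$ be given by Lemma \ref{blocking}(2). Call $\alpha$ {\it light} if $\nu([\alpha])<\kappa/2$, and set
$$b=\sqrt{\kappa/8},\qquad b'=e^{-3|t_0|}b.$$

We choose inductively increasing sequences $(D_l)$ and $(i_l)$, and finite sets $E_l\subset\{u:|u|>D_l\}$, such that:
\begin{itemize}
\item[(i)] $D_l\geq\max\{f(l),N_l\}$, and $\|\eta_{i_j}\|_{\{|u|>D_l\}}\leq b2^{-l}$ for $j<l$.
\item[(ii)] $\|h_{i_l}\|\leq b'\|\phi\|/4$, and $\|\eta_{i_l}\|_{E_j}\leq b2^{-j}$ for $j<l$.
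\item[(iii)] $\|\eta_{i_l}\|_E>2b$ for each $E\in\mathcal{E}_l$. Here $\mathcal{E}_l$ consists of $E_l$ and of the sets $\{u\in E_l:\alpha\not\preceq u\}$, with $\alpha$ light and $|\alpha|\leq l$.
\end{itemize}
At step $l$ we first take $D_l$ large, then $i_l$ large, and finally $E_l$ large. Condition (iii) can be met because it involves finitely many $\alpha$, and for each of them
$$\lim_i\sum_{|u|>D_l,\ u\not\succeq\alpha}|\eta_i(u)|^2=\kappa-\nu([\alpha])>\kappa/2=4b^2,$$
while the limit is $\kappa$ without the restriction $u\not\succeq\alpha$.

By (ii), $\|v_0\|\leq b'\|\phi\|/4$. By (i)--(iii), for $E\in\mathcal{E}_l$,
$$\|v_1(\cdot,t_0)\|_E\geq2^{-l}\,2b-\sum_{j\neq l}2^{-j}\,b2^{-l}\geq b2^{-l}.$$
Since $\beta_u(n+t_0)\geq e^{-3|t_0|}\beta_u(n)$, it follows that
$$\|T^nv\|\geq b'\,2^{-l}\min_{u\in E}\beta_u(n)\qquad(n\geq0,\ l\geq1,\ E\in\mathcal{E}_l).$$
Hence (\ref{goal}) holds once we find, for each $k\geq2$ and $n\in I_k$, an index $l$ and a set $E\in\mathcal{E}_l$ with
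\begin{equation}\label{escape}
2^{-l}\beta_u(n)\geq d_n/2\qquad(u\in E).
\end{equation}

Suppose first that $(\alpha_k,s_k)$ is not blocking, or that $\alpha_k$ is light. Take $l=k$, with $E=E_k$ in the former case and $E=\{u\in E_k:\alpha_k\not\preceq u\}$ in the latter. Words in $E$ are longer than $k$, so $k$ is not active at any of them. Thus $\beta_u(n)=1$, and (\ref{escape}) follows from (\ref{dn}).

Suppose now that $(\alpha_k,s_k)$ is blocking and $\alpha_k$ is not light. By the choice of $f$, there is $j\leq|\alpha_k|\leq k$ with $s_k(j)<f(j)$. Put $m=(N_k-n)^+$, and let $j'$ be the least positive integer with $m\leq N_{j'}$. Then $j'\leq k$ and $1+m\geq2^{j'-1}$. Take $l=\max\{j,j'\}\leq k$ and $E=E_l$. Each $u\in E$ satisfies $|u|>f(j)$ and $|u|>m$, so
$$w_k(u)\geq4^jK_k,\qquad G_{k,u}(N_k-n)\geq(1+m)^2.$$
Moreover, $4^j(1+m)\geq2^{2j+j'-1}\geq2^l$. Whether or not $k$ is active at $u$, we conclude from (\ref{beta}) and (\ref{dn}) that
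$$2^{-l}\beta_u(n)\geq\min\{2^{-k},\ (1+m)K_k/\lambda_k\}\geq d_n/2.$$
This proves (\ref{escape}) and the theorem.
\end{proof}

\begin{proof}[Proof of Main result 1]
The set $SC_\infty$ is $\Sigma^1_2$ by Lemma \ref{upper}. Given $Z$, take $\tau_c$ as in Lemma \ref{complete} and put $T_c=T_{\tau_c}$. Continuity and assertion (1) follow from Proposition \ref{basic}. Assertion (2) follows from Theorems \ref{exists} and \ref{notexists}.
\end{proof}

\begin{corollary}\label{nocriterion}
Let $\mathcal{C}$ be the set of $T\in\B$ that satisfy the Supercyclicity Criterion and have $\sigma(T)=\sigma_e(T)=\T$. There is no $\Pi^1_2$ set $\mathcal{A}\subset\B$ with $\mathcal{A}\cap\mathcal{C}=SC_\infty\cap\mathcal{C}$. In particular, there is no such set in the $\sigma$-algebra generated by the analytic sets.
\end{corollary}
\begin{proof}
Otherwise every $\Sigma^1_2$ subset of $\N^\N$ would be a continuous preimage of $\mathcal{A}$, and hence $\Pi^1_2$. For the last assertion, the sets which are both $\Sigma^1_2$ and $\Pi^1_2$ form a $\sigma$-algebra containing the analytic sets.
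\end{proof}

\begin{remark}\rm
The proof of Theorem \ref{exists} shows that $\{S_kv\}$ itself is dense. Hence the sequence $(S_k)$ has a hypercyclic subspace if and only if $\tau\in\Gamma$. So the problem of deciding whether a {\it sequence} of operators has a hypercyclic subspace, studied in \cite{leonmuller}, is just as hard. This holds even for commuting invertible operators on Hilbert space that satisfy the Hypercyclicity Criterion.
\end{remark}

\section{Cyclic subspaces}\label{seccyclic}

Main result 2 follows from the next statement. Its proof is Barbosa's argument \cite{barbosa}, with the powers of $T$ replaced by a family of polynomials.

\begin{theorem}\label{family}
Let $T$ be an operator on $X$ with $\sigma_p(T^*)=\emptyset$, and let $\zeta\in\sigma_e(T)$. Let $\mathcal{P}$ be a set of polynomials with $|p(\zeta)|\leq1$ for all $p\in\mathcal{P}$. If $\{p(T)x:p\in\mathcal{P}\}$ is dense for some $x$, then it is dense for every non-zero $x$ in some infinite dimensional closed subspace.
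\end{theorem}
\begin{proof}
Every non-zero polynomial in $T$ has dense range. So each non-zero vector of the dense subspace $Y=\C[T]x$ has a dense $\mathcal{P}$-orbit.

Let $F$ be a closed subspace of finite codimension. If $T-\zeta$ were bounded below on $F$, it would have finite dimensional kernel and closed dense range, and so it would be Fredholm. Since $Y\cap F$ is dense in $F$, it follows that $Y\cap F$ contains unit vectors $e$ with $\|(T-\zeta)e\|$ arbitrarily small.

Fix a dense sequence $(z_i)$ in $X$. We construct unit vectors $e_n\in Y$, finite sets $\emptyset=\mathcal{P}_0\subset\mathcal{P}_1\subset\cdots\subset\mathcal{P}$, and closed subspaces $X=F_0\supset F_1\supset\cdots$ of finite codimension. Writing $X_n=\operatorname{span}\{e_1,\dots,e_n\}$, we require:
\begin{itemize}
\item[(i)] $e_n\in F_{n-1}$, and $\|p(T)e_n-p(\zeta)e_n\|\leq2^{-n}$ for $p\in\mathcal{P}_{n-1}$.
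\item[(ii)] $\|w\|\leq2\|w+w'\|$ for $w\in X_n$ and $w'\in F_n$.
\item[(iii)] For $i\leq n$ and $w\in X_n$ with $1/n\leq\|w\|\leq n$, there is $p\in\mathcal{P}_n$ with $\|p(T)w-z_i\|<1/n$.
\end{itemize}
We can achieve (i) because $z-\zeta$ divides $p(z)-p(\zeta)$. For (ii), intersect $F_{n-1}$ with the kernels of finitely many norm-one functionals that norm $X_n$ within a factor $2$. Condition (iii) is obtained by compactness.

By (ii), $(e_n)$ is a basic sequence with constant at most $2$. Let $v=\sum a_je_j\neq0$ have partial sums $v_n$, so that $|a_j|\leq4\|v\|$. By (i), for $p\in\mathcal{P}_n$,
$$\|p(T)(v-v_n)\|\leq\|v-v_n\|+4\|v\|2^{-n},$$
and the right side tends to $0$. For large $n$, (iii) applies to $v_n$. Hence each $z_i$ lies in the closure of $\{p(T)v:p\in\mathcal{P}\}$.
\end{proof}

\begin{proof}[Proof of Main result 2]
(1) The kernel of an eigenvector of $T^*$ is a closed invariant hyperplane. It contains no cyclic vector, and it meets every two-dimensional subspace non-trivially. So the conditions are necessary.

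Conversely, let $x$ be cyclic and $\sigma_p(T^*)=\emptyset$. Choose $\zeta$ in the non-empty set $\sigma_e(T)$, and let $\mathcal{P}$ consist of the polynomials that vanish at $\zeta$. The $\mathcal{P}$-orbit of $x$ is $(T-\zeta)\C[T]x$, which is dense, so Theorem \ref{family} applies.

(2) Choose $\zeta\in\sigma_e(T)$ with $|\zeta|=r$. Apply Theorem \ref{family} to $\{\lambda z^n:\lambda\in\C,\ n\geq1\}$ if $r=0$, and to $\{\lambda(z/r)^n:|\lambda|\leq1,\ n\geq0\}$ otherwise.
\end{proof}

\begin{remark}\label{gdelta}\rm
By Birkhoff's transitivity theorem, being hypercyclic and having a dense set of cyclic vectors are $G_\delta$ conditions in $\B$. By compactness of the disk $|\zeta|\leq21$, so is the condition that every $T-\zeta$ has dense range, that is, $\sigma_p(T^*)=\emptyset$. A cyclic operator with this property has a dense set of cyclic vectors, so the operators with a cyclic subspace form a $G_\delta$ set.

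If $\sigma_p(T^*)=\emptyset$, as happens when $T$ is hypercyclic, then $r\leq1$ if and only if the following holds: for each $n$ there are $|\zeta|\leq1$ and a unit vector $x$, orthogonal to the first $n$ basis vectors, with $\|(T-\zeta)x\|<1/n$. By \cite{barbosa}, the operators with a hypercyclic subspace therefore form a $G_\delta$ set too.
\end{remark}

\end{document}
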